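# A short proof that classical groups have critical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Clercq, Quéguiner-Mathieu and Zhykhovich proved that the mod 2 Chow motive of one specified flag variety of a classical group determines the motives of all its flag varieties. Their proof rests on the isotropy theorems of Karpenko, Tignol and Karpenko–Zhykhovich, and on De Clercq's criterion for motivic equivalence. We give a short proof that assumes none of these results. The isotropy theorems are replaced by a computation with one generic quadratic form. The theory of upper motives behind the criterion is replaced by a short descent lemma.

## 1. Introduction

All fields have characteristic different from 2. Motives are Chow motives with coefficients in $\mathbb F_2$, and $\mathrm{Ch}=\mathrm{CH}/2$.

Let $G$ be a semisimple group over a field $F$, and let $\Delta_G$ be its Dynkin diagram with the $*$-action of the absolute Galois group. For a $*$-stable subset $\Theta\subset\Delta_G$, the *flag variety* $X_{\Theta,G}$ is the variety of parabolic subgroups of type $\Theta$. Borel subgroups have type $\Delta_G$. For an arbitrary subset $\Theta$, let $F_\Theta$ be the fixed field of its stabilizer, and let $M_{\Theta,G}$ be the motive of $X_{\Theta,G_{F_\Theta}}$ regarded as an $F$-variety.

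We prove the main theorem of [DQZ]. As there, "classical type" excludes the trialitarian forms of $D_4$. Groups of rank one are included as type $B_1$.

**Theorem.** *Let $G$ be an absolutely almost simple $F$-group of classical type. Put*

$$
\Theta_0=\begin{cases}\{1,n\}&\text{in type }A_n,\ n\ge2,\\ \{1\}&\text{in type }B_n,\ n\ge 1,\text{ and in type }D_n,\ n\ge3,\\ \{2\}&\text{in type }C_n,\ n\ge2.\end{cases}
$$

*Then $X_{\Theta_0,G}$ is critical modulo 2. That is, let $G'$ be an inner form of the same quasi-split group as $G$, and suppose that $M_{\Theta_0,G}\simeq M_{f(\Theta_0),G'}$ for some Galois-equivariant isomorphism $f:\Delta_G\to\Delta_{G'}$. Then there is a Galois-equivariant isomorphism $g:\Delta_G\to\Delta_{G'}$ such that*

$$M_{\Theta,G}\simeq M_{g(\Theta),G'}\qquad\text{for every }\Theta\subset\Delta_G .$$

### Previous proofs

The proof in [DQZ] has two deep inputs.

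**(I) The isotropy theorems.** An involution that becomes isotropic after generic index reduction of its algebra is isotropic over an extension of odd degree. This is due to Karpenko [K3] in the orthogonal case, Tignol [K3, Appendix] in the symplectic case, and Karpenko and Zhykhovich [KZ] in the unitary case. The proofs rest on motivic decompositions and Steenrod operations.

**(II) De Clercq's criterion** [D2]. The Tits 2-indexes over all field extensions determine the motives $M_{\Theta,G}$. This rests on Karpenko's structure theory of upper motives, begun in [K2].

The proof also uses theorems of Vishik and Izhboldin on quadrics, and separate motivic decompositions for each type.

De Clercq and Quéguiner-Mathieu [DQ, §4] later gave a shorter argument for orthogonal involutions, using their classification of motives by higher Tate traces. That argument still uses (I) and (II). The generalizations of (II) in [DQ] and [DKQ] also go through upper motives. The recent preprint [BDQ] concerns isotropy of symplectic involutions and critical varieties in type $C$; its full text was not available to me.

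### What is new

The contribution is the proof. It removes both deep inputs and uses only the general facts listed in §2.

1. **Isotropy (§3).** We show that (I) follows, for all three types at once, by applying a theorem of Colliot-Thélène and Levine [CTL] to a generic trace form. We also prove the case of their theorem that we need. No motives or Steenrod operations occur. To my knowledge this deduction is new.
2. **Descent (§5).** We show directly that two flag varieties have isomorphic motives if they do so over both of their function fields. The needed case of (II) follows by induction on the rank, without describing any indecomposable summand.

Several ideas are borrowed. The plan of passing from the motive to the Schur and Witt indexes, and then to Tits indexes, is that of [DQZ]. So are the counting of Tate summands and the matching of the last two vertices in type $D_n$. Spreading out a cycle and restricting it to a diagonal, as in Lemma 5.1, is a device from the going-down arguments of Karpenko [K2]; see also [D1]. The induction in §5 is modelled on Karpenko's proof of Vishik's criterion [K1]. Like [DQ], it uses the decomposition of [CGM].

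## 2. Standard facts

### 2.1. Fields

A field is *2-special* if all its finite extensions have 2-power degree. Over such a field, a variety with a zero-cycle of odd degree has a rational point, and finite-dimensional division algebras have 2-power dimension.

Every field $F$ has a *2-closure*, that is, a 2-special extension which is a union of finite extensions of odd degree. One takes the fixed field of a Sylow pro-2-subgroup of $\mathrm{Aut}(\bar F/F)$. By Springer's theorem, an anisotropic quadratic form stays anisotropic over a 2-closure. See [EKM] for these facts and for the basic properties of Chow groups and motives.

### 2.2. Flag varieties

The *Tits index* of $G$ is the type of a minimal parabolic $F$-subgroup. Thus $X_{\Theta,G}$ has a rational point if and only if the Tits index contains $\Theta$. A bar over a variety, motive or cycle denotes extension to an algebraically closed field. Let $X=X_{\Theta,G}$ be a flag variety.

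**(F1) Bruhat decomposition.** If $G$ is split, $M(X)$ is a sum of Tate motives, one for each Schubert cell. Hence, for any $G$, the group $\mathrm{Ch}(\bar X)$ is finite, is independent of the algebraically closed field, and satisfies the Künneth formula. The Galois group permutes its Schubert basis through the $*$-action.

**(F2) Nilpotence** ([CGM, Thm. 8.2]; see also [K2, §2]). The kernel of $\mathrm{End}\,M(X)\to\mathrm{End}\,M(\bar X)$ consists of nilpotent elements. Since the coefficients are finite, it follows that every endomorphism of a summand of $M(X)$ has an idempotent power. It also follows that the Krull–Schmidt theorem holds for sums of such summands [K2, Cor. 2.2 and 2.6].

**(F3) Białynicki-Birula decomposition** [Br, §3]. If $\mathbb G_m$ acts on a smooth projective variety $Y$, then the fixed locus is smooth, and $M(Y)\simeq\bigoplus_Z M(Z)(a_Z)$ for some integers $a_Z$. Here $Z$ runs over the connected components of the fixed locus.

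**(F4) Isotropic flag varieties** ([CGM, Thm. 7.5], [Br, Thm. 7.4]). Suppose that $G$ has a parabolic $F$-subgroup of type $\Theta$, and let $H$ be the derived group of a Levi subgroup. The diagram of $H$ is $\Delta_G\setminus\Theta$, with the induced $*$-action. Over any extension, the Tits index of $H$ is that of $G$ with $\Theta$ removed. There is a decomposition

$$M(X)\simeq\bigoplus_\delta M\big(X_{\Theta_\delta,H_{F_\delta}}\big)(l_\delta),$$

where the varieties on the right are regarded over $F$. The index set, the finite separable extensions $F_\delta/F$, the types $\Theta_\delta$ and the integers $l_\delta$ depend only on $\Delta_G$, its $*$-action and $\Theta$.

### 2.3. Algebras with involution

References for this subsection are [KMRT, §§4, 6, 26], [MT, §2.4] and [T].

An adjoint group of classical type is $G=\mathrm{Aut}(A,\sigma)^\circ$ for an algebra with involution $(A,\sigma)$. The involution is unitary in type $A$, symplectic in type $C$, and orthogonal in types $B$ and $D$. In inner type $A$ we have $A=A_1\times A_1^{\mathrm{op}}$ with the exchange involution, and we put $\mathrm{ind}\,A=\mathrm{ind}\,A_1$. Set

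$$\varepsilon=2\ \text{ if $\sigma$ is symplectic},\qquad \varepsilon=1\ \text{ otherwise}.$$

A right ideal $I$ is *isotropic* if $\sigma(I)I=0$. In every type, $X_\sigma:=X_{\Theta_0,G}$ is the variety of isotropic right ideals of reduced dimension $\varepsilon$. In inner type $A_n$, this is the variety of flags of right ideals of $A_1$ of reduced dimensions $1$ and $n$.

We call $(A,\sigma)$ *hermitian* unless its centre is $F\times F$ or it is split and symplectic. In these two excluded cases the Tits index depends only on $\mathrm{ind}\,A$.

In the hermitian case $A=\mathrm{End}_D(V)$, where $D$ is a division algebra with an involution $x\mapsto x^*$ of the same type as $\sigma$. The involution $\sigma$ is adjoint to a hermitian form on the right $D$-space $V$, and isotropic ideals correspond to totally isotropic subspaces. Their reduced dimensions are the multiples of $\mathrm{ind}\,A$ up to a maximum $i(\sigma)$, the *Witt index*.

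The orbit of the vertex $j$ lies in the Tits index exactly when there is an isotropic ideal of reduced dimension $j$. Here $j\le (n+1)/2$ in type $A_n$, $j\le n$ in types $B_n$ and $C_n$, and $j\le n-2$ in type $D_n$. In type $D_n$, both of the vertices $n-1,n$ lie in the Tits index exactly when there is an isotropic ideal of reduced dimension $n-1$. At least one of them does exactly when there is one of reduced dimension $n$. In summary:

**(F5)** Fix the diagram and its $*$-action. Then $\mathrm{ind}\,A$, together with $i(\sigma)$ in the hermitian case, determines the Tits index, with one exception. In type $D_n$, these numbers determine how many of the vertices $n-1,n$ belong to the Tits index, but not which.

## 3. Lowering the Schur index without changing the Witt index

The first lemma is essentially the quadratic case of [CTL, Théorème 3].

**Lemma 3.1.** *Let $F$ be 2-special. Let $q_1,\dots,q_m$ be quadratic forms on a finite-dimensional $F$-space $W$ with no common nontrivial zero. Then $\sum t_lq_l$ is anisotropic over the rational function field $k=F(t_1,\dots,t_m)$.*

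*Proof.* We may assume $\dim W\ge2$. Let $Y\subset\mathbb P(W)$ be the common zero scheme of the $q_l$, and let $U$ be its complement. Let $Q\subset \mathbb P(W)_k$ be the quadric $\sum t_lq_l=0$.

Since $Y(F)=\emptyset$, all zero-cycles on $Y$ have even degree. The same holds on $Y_k$, because the pull-backs $\mathrm{CH}_0(Y)\to\mathrm{CH}_m(Y\times\mathbb A^m)\to\mathrm{CH}_0(Y_k)$ are surjective.

The equation $\sum t_lq_l(v)=0$ is linear in $t$, so it defines a vector subbundle $\mathcal Q\subset U\times\mathbb A^m$ of rank $m-1$ over $U$. The generic fibre of $\mathcal Q\to\mathbb A^m$ is $Q\setminus Y_k$. By localization and homotopy invariance, the pull-backs

$$\mathrm{CH}_1(\mathbb P(W))\to\mathrm{CH}_1(U)\to\mathrm{CH}_m(\mathcal Q)\to\mathrm{CH}_0(Q\setminus Y_k)$$

are surjective. The first group is generated by an $F$-line $\ell$. Its image is the restriction of $[\ell_k\cap Q]$, which is a zero-cycle of degree 2 because $\ell\not\subset Y$. Hence $\mathrm{CH}_0(Q)$ is generated by this cycle and by cycles on $Y_k$. All of these have even degree, so $Q(k)=\emptyset$. ∎

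**Proposition 3.2.** *Let $F$ be 2-special and let $(A,\sigma)$ be hermitian. There is a 2-special extension $E/F$ such that $(A,\sigma)_E$ is hermitian, $\mathrm{ind}\,A_E=\varepsilon$, and $i(\sigma_E)=i(\sigma)$.*

*Proof.* **The field.** Let $(D,*)$ be as in §2.3, and let $d_1,\dots,d_m$ be an $F$-basis of its symmetric elements. Put $k=F(t_1,\dots,t_m)$, and consider the generic symmetric element

$$w=\sum t_ld_l\in D_k .$$

Its reduced characteristic polynomial is $\chi^\varepsilon$, where $\chi$ has coefficients in $k$ and $\chi(w)=0$. In the symplectic case $\chi$ is the pfaffian characteristic polynomial [KMRT, §2]. The polynomial $\chi$ is separable, as one sees by specializing $w$ to a diagonal matrix over $\bar F$.

Over $k_{\rm sep}$ we therefore have $w=\sum\lambda_je_j$, where the $\lambda_j$ are the roots of $\chi$ and the $e_j$ are orthogonal idempotents of rank $\varepsilon$. The $e_j$ are polynomials in $w$, hence symmetric. The Galois group permutes them as it permutes the $\lambda_j$. Put $L=k(\lambda_1)$ and $e=e_1\in D_L$, and let $E$ be a 2-closure of $L$.

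**Claim.** *If $(W,h)$ is an anisotropic hermitian space over $(D,*)$, then $h(v,v)\ne0$ for every nonzero $v\in W_E$.*

Let $T:D\to F$ be the trace of left multiplication. Then $T(xy)=T(yx)$, and $T(1)=\dim_FD$ is a power of 2, hence nonzero in $F$.

The quadratic forms $v\mapsto T(h(v,v)d_l)$ on $W$ have no common nontrivial zero. Indeed, for $v\neq0$ the element $h(v,v)^{-1}$ is a linear combination of the $d_l$, so a common zero would give $T(1)=0$. By Lemma 3.1,

$$T\big(h(u,u)\,w\big)\neq0\qquad\text{for all nonzero }u\in W_k.\tag{1}$$

Now consider the quadratic form $q(v)=T(h(v,v))$ on the $L$-space $W_Le$. Let $0\ne v\in W_Le$, and let $v_j\in W_{k_{\rm sep}}e_j$ be its conjugates under the $k$-embeddings $\lambda_1\mapsto\lambda_j$ of $L$. Their sum $u$ lies in $W_k$, and $u\ne0$ because $ue=v$.

We have $h(v_i,v_j)=e_ih(v_i,v_j)e_j$, so $h(v_i,v_j)w=\lambda_jh(v_i,v_j)$. For $i\ne j$ this element has trace zero, since $e_je_i=0$. Therefore

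$$T\big(h(u,u)\,w\big)=\sum_j\lambda_j\,T\big(h(v_j,v_j)\big)=\mathrm{Tr}_{L/k}\big(\lambda_1\,q(v)\big).$$

By (1), $q(v)\neq0$. So $q$ is anisotropic on $W_Le$, and by Springer's theorem it is anisotropic on $W_Ee$.

Finally, let $v\in W_E$ satisfy $h(v,v)=0$. For every $d\in D_E$ we have $q(vde)=0$, hence $vde=0$. The two-sided ideal $D_EeD_E$ is nonzero and $*$-stable, so it equals $D_E$. Thus $v=0$, which proves the Claim.

**Conclusion.** Apply the Claim to $W=D$ with $h(x,y)=x^*y$. It gives $x^*x\ne0$ for every nonzero $x\in D_E$. So the centre of $D_E$ is a field, since otherwise we could take $x=(1,0)$. Also $(D,*)_E$ is not split symplectic, since otherwise we could take $x$ of rank one. Hence $(A,\sigma)_E$ is hermitian. As $e\in D_E$ has rank $\varepsilon$, it follows that $\mathrm{ind}\,A_E=\varepsilon$.

The form defining $\sigma$ is the sum of a hyperbolic form and an anisotropic form. By the Claim, the latter stays anisotropic over $E$. Hence $i(\sigma_E)=i(\sigma)$. ∎

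Applied over a 2-closure of an arbitrary base field, the proposition recovers (I): an involution that is isotropic over every extension where the index is at most $\varepsilon$ is isotropic over an extension of odd degree.

## 4. The motive of $X_\sigma$ determines both indexes

In this section $F$ is 2-special.

For a smooth projective variety $Y$, let $\nu(Y)$ be the rank of the bilinear form $(a,b)\mapsto\deg(ab)\in\mathbb F_2$ on $\mathrm{Ch}(Y)$. This is the sum over $j$ of the ranks of the composition pairings

$$\mathrm{Hom}(\mathbb F_2(j),M(Y))\times\mathrm{Hom}(M(Y),\mathbb F_2(j))\to\mathbb F_2 .$$

So $\nu$ is an invariant of motives, additive in direct sums and unchanged by Tate twists. It counts Tate summands. We have $\nu(\mathrm{Spec}\,F)=1$, and $\nu(Y)>0$ if and only if $Y(F)\ne\emptyset$.

**Lemma 4.1.** *If $(A,\sigma)$ is hermitian and $\mathrm{ind}\,A=\varepsilon$, then $\nu(X_\sigma)=2\,i(\sigma)/\varepsilon$.*

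*Proof.* Here the rational points of $X_\sigma$ are the isotropic $D$-lines in $V$. Put $s=i(\sigma)/\varepsilon$. Write $V$ as the orthogonal sum of an anisotropic space $V_0$ and hyperbolic planes $v_jD\oplus v_{-j}D$ for $1\le j\le s$, with all $v_{\pm j}$ isotropic. Let $\mathbb G_m$ act with weight $0$ on $V_0$ and weight $\pm j$ on $v_{\pm j}D$. This action is by isometries, so it induces an action on $X_\sigma$.

A fixed point is a submodule that is the sum of its weight components. A fixed rational point is a $D$-line, so it lies in a single weight space. Since $V_0$ is anisotropic, the fixed rational points are exactly the $2s$ lines $v_{\pm j}D$.

Each of these points is a connected component of the fixed locus. Indeed, it is a full weight space, and the dimensions of the weight components are locally constant on the fixed locus. The other components have no rational point. By (F3), $\nu(X_\sigma)=2s$. ∎

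**Proposition 4.2.** *Let $(A,\sigma)$ and $(B,\tau)$ have the same type, degree and centre, and suppose that $M(X_\sigma)\simeq M(X_\tau)$. Then $\mathrm{ind}\,A=\mathrm{ind}\,B$. If one of the two pairs is hermitian, then so is the other, and $i(\sigma)=i(\tau)$.*

*Proof.* **Schur index.** In type $B$ both algebras are split. In type $A$ we may assume for this step that $A=A_1\times A_1^{\rm op}$ and $B=B_1\times B_1^{\rm op}$: if the centre is a field, extending scalars to it does not change the indexes. In types $C$ and $D$, put $A_1=A$ and $B_1=B$.

Over any 2-special field, the motive of $X_\sigma$ detects whether $A_1$ is split.

* *Type $A_n$.* The algebra $A_1$ is split if and only if $X_\sigma$ has a rational point, that is, if and only if $\nu(X_\sigma)>0$.
* *Type $C_n$.* If $A$ is split, then $\nu(X_\sigma)$ is the number of Schubert cells, which is $2n(n-1)>n$. If $\mathrm{ind}\,A=2$, then $\nu(X_\sigma)=i(\sigma)\le n$ by Lemma 4.1. If $\mathrm{ind}\,A>2$, then $X_\sigma$ has no rational point and $\nu(X_\sigma)=0$.
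* *Type $D_n$.* Here $\bar X_\sigma$ is a quadric of dimension at least 4, so its Picard group is freely generated by $\mathcal O(1)$. This class is restricted from the Severi–Brauer variety of $A$, so the obstruction to descending $\mathcal O(j)$ to $X_\sigma$ is $j[A]\in\mathrm{Br}(F)$ [GS, §5.4]. As $2[A]=0$, the algebra $A$ is split if and only if $\mathrm{Ch}^1(X_\sigma)\to\mathrm{Ch}^1(\bar X_\sigma)$ is surjective.

Finite extensions of $F$ are 2-special. So $A_1$ and $B_1$ have the same finite splitting fields, and hence the same index. In particular, both pairs are hermitian or neither is.

**Witt index.** Suppose both are hermitian, and let $E$ be given by Proposition 3.2 for $(A,\sigma)$. By the first step over $E$, the pair $(B,\tau)_E$ is also hermitian of index $\varepsilon$. Lemma 4.1 gives $i(\tau_E)=i(\sigma_E)$. Thus

$$i(\tau)\le i(\tau_E)=i(\sigma_E)=i(\sigma).$$

The reverse inequality follows by symmetry. ∎

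## 5. Tits indexes determine all the motives

The field $F$ is again arbitrary. Motives are covariant, so the diagonal of $X$ gives a morphism $\delta:M(X)\to M(X)\otimes M(X)$.

**Lemma 5.1.** *Let $X$ and $X'$ be flag varieties over $F$. If $M(X)$ and $M(X')$ become isomorphic over $F(X)$ and over $F(X')$, then they are isomorphic.*

*Proof.* By Krull–Schmidt, write $M(X)\simeq C\oplus M$ and $M(X')\simeq C\oplus M'$, where $M$ and $M'$ have no common nonzero summand. By Krull–Schmidt again, $M$ and $M'$ become isomorphic over both function fields. In particular $\bar M\simeq\bar M'$. If this motive is zero, then $M=M'=0$ by (F2), and we are done.

Otherwise, let $a$ be the least integer with $\mathrm{Ch}_a(\bar M)\ne0$. Choose an isomorphism $\varphi:M_{F(X)}\to M'_{F(X)}$. Restriction to the generic fibre over the first factor,

$$\mathrm{Ch}(X\times X\times X')\to\mathrm{Ch}\big((X\times X')_{F(X)}\big),$$

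is surjective. So there is a morphism $\Phi:M(X)\otimes M\to M'$ over $F$ with $\Phi_{F(X)}\circ(\eta\otimes1)=\varphi$, where $\eta\in X(F(X))$ is the generic point. Let $\pi:M(X)\to M$ be the projection, and define

$$\alpha:\ M\hookrightarrow M(X)\xrightarrow{\ \delta\ }M(X)\otimes M(X)\xrightarrow{1\otimes\pi}M(X)\otimes M\xrightarrow{\ \Phi\ }M'.$$

We compute $\alpha$ on $z\in\mathrm{Ch}_a(\bar M)$, working over an algebraic closure of $F(X)$. The class $[\eta]$ generates $\mathrm{Ch}_0(\bar X)$, and the second projection sends $\delta_*z$ to $z$. By the Künneth formula,

$$\delta_*z\in[\eta]\otimes z+\sum_{j>0}\mathrm{Ch}_j(\bar X)\otimes\mathrm{Ch}_{a-j}(\bar X).$$

By the minimality of $a$, the map $1\otimes\pi$ kills the terms with $j>0$. Hence

$$\alpha_*z=\Phi_*([\eta]\otimes z)=\varphi_*z .$$

So $\alpha$ induces a bijection $\mathrm{Ch}_a(\bar M)\to\mathrm{Ch}_a(\bar M')$.

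By symmetry, some $\beta:M'\to M$ induces a bijection in the other direction. By (F2), some power of $\beta\alpha$ is idempotent. This idempotent is nonzero, since it acts bijectively on $\mathrm{Ch}_a(\bar M)$. It factors through $M'$, so its image is a nonzero summand of both $M$ and $M'$. This is a contradiction. ∎

**Lemma 5.2.** *Let $X$ and $X'$ be flag varieties of $F$-groups whose $*$-actions factor through 2-groups. If $M(X)$ and $M(X')$ become isomorphic over a 2-closure of $F$, then they are isomorphic.*

*Proof.* There is an isomorphism $\varphi$ over some finite extension $F'/F$ of odd degree. The stabilizer of $\bar\varphi\in\mathrm{Ch}(\bar X\times\bar X')$ in $\mathrm{Aut}(\bar F/F)$ has odd index. By (F1), the action factors through a 2-group, so $\bar\varphi$ is invariant.

Push $\varphi$ forward along $(X\times X')_{F'}\to X\times X'$. Over $\bar F$ the result is a sum of $[F':F]$ conjugates of $\bar\varphi$, so it equals $\bar\varphi$. Do the same with $\varphi^{-1}$. We obtain two morphisms over $F$ that are mutually inverse over $\bar F$. By (F2), both of their composites are unipotent, hence invertible. ∎

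**Proposition 5.3.** *Let $G$ and $G'$ be semisimple $F$-groups whose diagrams are identified Galois-equivariantly, with $*$-action factoring through a 2-group. Suppose that $G_E$ and $G'_E$ have the same Tits index for every 2-special extension $E/F$. Then $M_{\Theta,G}\simeq M_{\Theta,G'}$ for every $\Theta$.*

*Proof.* We use induction on the rank, over all base fields at once. The hypotheses are preserved by field extension. An isomorphism between the motives of two varieties over a finite separable extension of $F$ induces one between their motives as $F$-varieties. So we may assume that $\Theta$ is $*$-stable. The case $\Theta=\emptyset$ is trivial, so assume $\Theta\neq\emptyset$.

Put $X=X_{\Theta,G}$ and $X'=X_{\Theta,G'}$. Let $k$ be $F(X)$ or $F(X')$, and let $E$ be a 2-closure of $k$. One of $X,X'$ has an $E$-point, so by hypothesis both do.

Let $H$ and $H'$ be the $E$-groups given by (F4). They have smaller rank than $G$ and $G'$. They satisfy the hypotheses of the proposition, because their diagrams and Tits indexes are obtained by removing $\Theta$. By induction, the decompositions (F4) of $M(X_E)$ and $M(X'_E)$ are isomorphic term by term.

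Lemma 5.2 now gives $M(X_k)\simeq M(X'_k)$ for both choices of $k$. Lemma 5.1 gives $M(X)\simeq M(X')$. ∎

## 6. Proof of the Theorem

**Setting up.** Flag varieties depend only on the adjoint group. So assume that $G$ and $G'$ are adjoint, and write $G=\mathrm{Aut}(A,\sigma)^\circ$.

Choose an isomorphism $G\to G'$ over $F_{\rm sep}$ that induces $f$. Since $f$ is equivariant, the associated cocycle consists of inner automorphisms, so it takes values in $G(F_{\rm sep})$. Twisting $(A,\sigma)$ by this cocycle gives an algebra with involution $(B,\tau)$ of the same type, degree and centre, with

$$G'=\mathrm{Aut}(B,\tau)^\circ,\qquad X_{f(\Theta_0),G'}=X_\tau .$$

We identify the two numbered diagrams by $f$. This construction applies equally in type $D_4$, so triality needs no separate treatment.

By hypothesis $M(X_\sigma)\simeq M(X_\tau)$. Apply Proposition 4.2 and (F5) over each 2-special extension $E/F$. Outside type $D_n$, they show that $G_E$ and $G'_E$ have the same Tits index. The $*$-action factors through a group of order at most 2, so Proposition 5.3 proves the Theorem with $g=f$.

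**The last two vertices of $D_n$.** Let $K/F$ be the extension of degree at most 2 cut out by the $*$-action. Let $Y_1,Y_2$ be the flag varieties of $G_K$ of types $\{n-1\}$ and $\{n\}$, and let $Y_1',Y_2'$ be those of $G'_K$. Proposition 4.2 and (F5) give:

(†) Over every 2-special extension of $K$, equally many of $Y_1,Y_2$ and of $Y'_1,Y'_2$ have a rational point.

Define a preorder on these four varieties by writing $Y\succeq Z$ if $Y(E)\ne\emptyset$ implies $Z(E)\ne\emptyset$ for all 2-special $E/K$. For $Y\succeq Z$ it suffices that $Z$ have a point over a 2-closure of $K(Y)$. Indeed, $Z_{K(Y)}$ then has a closed point of odd degree. Its closure in $Y\times Z$ is a correspondence that sends any $E$-point of $Y$ to a zero-cycle of odd degree on $Z_E$.

Choose $Y$ minimal among the four varieties. By (†) over a 2-closure of $K(Y)$, we have $Y\succeq Z$ for some $Z$ in the other pair. Minimality gives $Z\succeq Y$. So $Y$ and $Z$ have points over the same 2-special extensions of $K$. By (†), the same is true of the remaining two varieties.

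Let $g$ be either $f$ or its composite with the transposition of $n-1$ and $n$, whichever matches $Y$ with $Z$. It is equivariant, because the $*$-action factors through the group generated by this transposition.

By construction, $g$ matches the Tits indexes over every 2-special field containing $K$. Over any other 2-special extension of $F$, the vertices $n-1$ and $n$ form a single orbit, so (F5) leaves no ambiguity. Proposition 5.3, applied with the identification $g$, completes the proof. ∎

**Remark.** The version for involutions in [DQZ] assumes only that $\sigma$ and $\tau$ have the same type and that $M(X_\sigma)\simeq M(X_\tau)$. It follows at once. The motive determines $\dim X_\sigma$, hence $\deg A$. It also determines the Galois action on $\mathrm{Ch}(\bar X_\sigma)$, and this determines the $*$-action: the diagram involution exchanges the two Schubert divisors in type $A$ and the two middle-dimensional Schubert classes in type $D$. So the two groups are inner forms of the same quasi-split group, and the Theorem applies.
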